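\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\nn}{\nonumber}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Stochastic diffusion in curved field space beyond leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Light scalar fields in de Sitter space perform a random walk in field space. When this space is curved, the corresponding covariant Fokker-Planck equation has been established only at leading order. Here we show, for test fields with an arbitrary metric and potential, that the secular terms of vacuum two-point functions exponentiate at every order of perturbation theory. They are generated by a single covariant, frame-independent and self-adjoint operator, so that no stochastic anomaly arises at any order. The reason is that the diffusing sector is isolated by a gap in the spectrum of the de Sitter Casimir. We compute the generator at next-to-leading order, where the Ricci tensor of field space enters the diffusion matrix and induces a drift. We then prove that the generator keeps the Fokker-Planck form at next-to-next-to-leading order, and that this is optimal: for a spherical field space, the following order contains a four-derivative term with a universal logarithmic coefficient, which we determine.
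\end{abstract}

\maketitle

{\bf Introduction.}--- Light scalar fields are a common ingredient of inflationary models, and their fluctuations pile up on super-Hubble scales as the expansion proceeds. In perturbative quantum field theory (QFT) this produces secular terms, powers of the number of $e$-folds $N$ that eventually compensate any small coupling. The stochastic formalism trades them for a random walk in field space \cite{Starobinsky,SY}. As it is the standard tool for following fields through long periods of inflation, one would like to know which equation the quantum theory implies, and to what accuracy. The question is sharpest for non-linear sigma models, whose fields $\phi^I$ are coordinates on a manifold with metric $G_{IJ}$. Ref.~\cite{PRT1} showed that their Langevin equations break covariance under field redefinitions if read in the It\^o sense, and depend on an arbitrary noise frame if read in the Stratonovich sense. Its authors assumed that this `stochastic anomaly' is absent from the quantum theory, argued that the field space curvature should not appear explicitly, and proposed for test fields in de Sitter space the Fokker-Planck (FP) equation
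\begin{equation}
\frac{\partial \Ps}{\partial N}=\nabla_I\left[D^{IJ}\left(\nabla_J \Ps+\frac{8\pi^2}{3H^4}V_{,J}\,\Ps\right)\right],
\label{FP}
\end{equation}
with $D^{IJ}=H^2G^{IJ}/(8\pi^2)$. Here $V$ is the potential and $\Ps$ is the probability density per unit invariant volume.

This equation has since been derived by summing the leading logarithms \cite{Kitamoto} (see also \cite{MTW}). The discretisation ambiguity has also been resolved, in phase space and with gravity, for short modes obeying linear equations \cite{PRT2}. To our knowledge, however, corrections to Eq.~\eqref{FP} have not been derived for a curved field space. For one canonical field, a systematic Markovian expansion was set up in \cite{GS,Mirbabayi,CG}. There the next-to-leading order (NLO) is known, and the next-to-next-to-leading order (NNLO) has been studied in the $\lambda\phi^4$ theory, where a third-derivative term is found \cite{CGPR,BHS} (see also \cite{CC,Li}). In this Letter we treat an arbitrary field space. We show that a covariant stochastic generator exists to all orders, compute it at NLO, and find the precise order at which it ceases to be of the FP type.\\

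{\bf From correlators to a stochastic equation.}--- We consider $n$ test fields in the de Sitter invariant state defined by the path integral on $S^4$, with action
\begin{equation}
S=\int_{S^4}\left[\frac{1}{2\eps}\,G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J+V(\phi)\right].
\label{action}
\end{equation}
Unless $H$ is displayed we set it to one. The volume of the sphere is then $\Omega=8\pi^2/3$, and we write $\kappa=1/(3\Omega)=1/(8\pi^2)$. The field space $\Sigma$ is either compact, or such that $e^{-\Omega V}$ decays fast enough to integrate by parts. The bookkeeping parameter $\eps$, set to one in explicit formulae, counts inverse metrics. It measures both $H^2$ times the curvature of $\Sigma$ and $V_{;IJ}/H^2$, and corresponds to $\sqrt\lambda$ in the $\lambda\phi^4$ theory.

All our statements concern formal power series in $\eps$, and rest on the usual rules of perturbative QFT. In particular, we take the path integral and operator descriptions to be equivalent, and we use dimensional regularisation, which respects de Sitter invariance and field space covariance. The theory and the composite operators $f(\phi)$ are defined by $\overline{\rm MS}$ subtraction, at fixed $H$ and at a scale $\mu$.

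We do not split the modes, nor introduce any noise. Instead we study, for arbitrary real functions $f$ and $g$ on $\Sigma$,
\begin{equation}
W_{fg}(N)=\langle f(\phi(x))\,g(\phi(y))\rangle\,,\quad x\cdot y=-\cosh N\,,
\end{equation}
where $x$ and $y$ are embedding coordinates. This is the equal-time correlator at physical distance $2\cosh(N/2)$. Equivalently, $x$ has moved for $N$ $e$-folds along a geodesic starting at the antipode of $y$. The operator $g(\phi(y))$ commutes with all observables on this geodesic, and acts as a statistical weight that selects the initial distribution.

Let the equilibrium density $\rho$ be defined by $\langle f(\phi)\rangle=\int\!\sqrt G\,\rho f$, and let $(f,g)=\int\!\sqrt G\,\rho fg$. Our results are the following.

\textit{(i)} At each order in $\eps$, up to terms bounded by a power of $N$ times $e^{-N}$,
\begin{equation}
W_{fg}=\big(\calZ f,\,e^{-\tau\calL}\,\calZ g\big)\,,\quad \tau=N+\tfrac73-\ln4\,.
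\label{main}
\end{equation}
The operators $\calZ=1+O(\eps)$ and $\calL=\sum_{k\geq1}\eps^k\calL_k$ are independent of $N$ and self-adjoint, with $\calZ1=1$ and $\calL1=0$. Each of their orders is a differential operator built only from the metric, the Riemann tensor, $V_{,I}$ and covariant derivatives. The shift in $\tau$ is a convenient convention. In other words, $W_{fg}=\int\!\sqrt G\,\Ps\,\calZ f$, where
\begin{equation}
\frac{\partial\Ps}{\partial N}=-\rho\,\calL\left(\frac{\Ps}{\rho}\right),\quad \Ps|_{\tau=0}=\rho\,\calZ g\,.
\label{KM}
\end{equation}

\textit{(ii)} Through NLO, \textit{i.e.} $k\leq2$, Eq.~\eqref{KM} is Eq.~\eqref{FP} with
\begin{align}
D^{IJ}&=\frac{H^2}{8\pi^2}\left(G^{IJ}+\frac{\calM^{IJ}}{9H^2}\right),\nn\\
\calM_{IJ}&=V_{;IJ}+\frac{3H^4}{8\pi^2}R_{IJ}\,.
\label{NLO}
\end{align}
Here $R_{IJ}$ is the Ricci tensor of $\Sigma$, and $G_{IJ}$ and $V$ are renormalised at $\mu_*=H e^{23/12-\gamma_{\rm E}}$. At this scale $\calZ=1+O(\eps^2)$, so that Eqs.~\eqref{FP} and \eqref{NLO} sum all terms $(\eps N)^m$ and $\eps(\eps N)^m$.

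\textit{(iii)} For $k\geq2$, $\calL_k$ has differential order at most $2\lfloor k/2\rfloor$. The evolution is therefore of the FP type through NNLO, $k\leq 3$. In general it is not at $k=4$.\\

{\bf A gap in the de Sitter Casimir.}--- We cut the sphere along its equator $S^3$. Inserting $f(\phi)$ at the pole of a hemisphere prepares a state $|f\rangle$ that is a singlet of the rotation group $SO(4)$. The pole is moved by the four boosts $K_i=\int_{S^3}u_i\,T_{00}$, where $u$ is the unit position vector on $S^3$, so that $W_{fg}=\langle f|e^{-iNK_1}|g\rangle$.

On singlets the quadratic Casimir is $\calQ=\sum_iK_i^2\geq0$. On a matrix element of $e^{-iNK_1}$ between singlets, it acts as the radial wave operator $\Box=-\partial_N^2-3\coth N\,\partial_N$. Any two singlets therefore satisfy
\begin{equation}
\langle\chi|e^{-iNK_1}|\chi'\rangle=\langle\chi|\,\omega(\calQ,N)\,|\chi'\rangle\,,
\label{KL}
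\end{equation}
where $\omega(s,N)$ is the regular solution of $\Box\omega=s\omega$ with $\omega(s,0)=1$. This is the K\"all\'en-Lehmann representation \cite{BrosMoschella,Loparco}. The function $\omega$ is entire in $s=\Delta(3-\Delta)$, and reads \cite{Helgason}
\begin{equation}
\omega(s,N)=\int_{S^3}\frac{\dd u}{2\pi^2}\,(\cosh N+u_1\sinh N)^{-\Delta}\,.
\end{equation}
For $N\geq0$ the bracket lies between $e^N(1+u_1)/2$ and $e^N$. Let $h(\Delta)$ be the average of $[(1+u_1)/2]^{-\Delta}$, which is finite for ${\rm Re}\,\Delta<3/2$. Then
\begin{align}
\omega&\geq e^{-\Delta N} &&(\Delta\geq0),\label{lower}\\
|\omega|&\leq h(\sigma)\,e^{-\sigma N} &&(\sigma\leq{\rm Re}\,\Delta\leq3-\sigma),\label{upper}\\
\omega&=h(\Delta)e^{-\Delta N}[1+O(e^{-2N})] &&(|\Delta|\leq\tfrac14),\label{asym}
\end{align}
for any $0\leq\sigma<3/2$. The second line uses that $\omega$ is convex in real $\Delta$ and symmetric under $\Delta\to3-\Delta$.

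We now expand in $\eps$. A configuration on $S^3$ can be written in normal coordinates around its centre of mass $\varphi\in\Sigma$, as $\phi=\exp_\varphi(\sqrt\eps\,\xi)$ with $\int_{S^3}\xi=0$. The momentum conjugate to $\phi$ is $\eps^{-1/2}\pi_\xi+O(1)$, and derivatives with respect to $\varphi$ first appear in the $O(1)$ term. Hence
\begin{equation}
T_{00}=\tfrac12\pi_\xi^2+\tfrac12(\vec\nabla\xi)^2+V(\varphi)+O(\eps^{1/2})\,,
\end{equation}
where the remainder includes all counterterms. The term $V(\varphi)$ drops out of $K_i$ because $u_i$ averages to zero. At zeroth order, a state is thus a wavefunction of $\varphi$ with values in the Fock space of the inhomogeneous modes of $n$ free massless fields, and the boosts $K_i^{(0)}$ act on this Fock space only. They are the free boosts at vanishing zero-mode momentum, which annihilate the Fock vacuum $|0\rangle$ \cite{KG}. Being quadratic, they also conserve the number of quanta.

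The key observation is that, \textit{on singlets orthogonal to $|0\rangle$, the zeroth-order Casimir satisfies $\calQ_0\geq9/4$}. To prove it we need the propagator on $S^4$ without its zero mode. It obeys $-\Box C=\delta-1/\Omega$ and $\int C=0$, and reads
\begin{equation}
C=\kappa\left(\frac{1}{2z}-\ln z-\frac73\right),\quad z=\frac{1-x\cdot y}{2}\,.
\label{C}
\end{equation}
One-particle states have angular momentum $\ell\geq1$, and are created by $\ell$ derivatives of $\xi$ at the pole. Their boost matrix elements are thus derivatives of $C$, at least one acting on $x$ and one on $y$, with $y$ boosted by $N$. In light-cone coordinates for the boost, $z\propto e^Nx^+y^-[1+O(e^{-N})]$. Hence $C$ is a function of $x$ plus a function of $y$, up to $O(e^{-N})$, and these matrix elements are $O(e^{-N})$.

No one-particle state is a singlet. A singlet $\chi\perp|0\rangle$ made of finitely many quanta in finitely many modes therefore has
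\begin{equation}
\langle\chi|e^{-iNK_1^{(0)}}|\chi\rangle=O(e^{-2N})\,.
\label{decay}
\end{equation}
Suppose that its spectral measure gave a weight $w>0$ to $0\leq\Delta\leq\Delta_0$, for some $\Delta_0<3/2$. Choose $\sigma$ between $\Delta_0$ and $3/2$. Real values of $\Delta$ contribute positively to \eqref{KL}, and all others have ${\rm Re}\,\Delta=3/2$. By Eqs.~\eqref{lower} and \eqref{upper}, the left-hand side of \eqref{decay} would be at least $we^{-\Delta_0N}-h(\sigma)\langle\chi|\chi\rangle e^{-\sigma N}$, a contradiction. As such states are dense, the claim follows.\footnote{In $d\leq4$ spatial dimensions the same argument gives the threshold $d^2/4$, so the gap is stable under dimensional continuation.}

That the remaining modes have a short memory is the physical idea behind Ref.~\cite{Mirbabayi}. The spectrum of the static Hamiltonian $K_1$ is nevertheless gapless. The Casimir turns this idea into an ordinary spectral gap, to which degenerate perturbation theory applies whatever the form of the interactions.\\

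{\bf Exponentiation to all orders.}--- We write $\calQ=\calQ_0+\delta\calQ$ and use Cauchy's formula,
\begin{equation}
\omega(\calQ,N)=\oint\frac{\dd s}{2\pi i}\,\frac{\omega(s,N)}{s-\calQ_0}\sum_{m\geq0}\left[\delta\calQ\,\frac{1}{s-\calQ_0}\right]^m.
\label{Cauchy}
\end{equation}
Only finitely many terms contribute at a given order, and they are analytic outside $\{0\}\cup[9/4,\infty)$. We can thus take as a contour a small circle around the origin, together with the parabola ${\rm Re}\,\Delta=1$, which surrounds $[9/4,\infty)$ at a distance of at least $1/4$.\footnote{Any power of $\calQ$ can act on $|g\rangle$, since $\calQ|g\rangle$ is the state prepared by $\Box g(\phi)$. Applying \eqref{Cauchy} to $\omega/(1+s)^p$ and to the state $(1+\calQ)^p|g\rangle$ supplies any power of $1/s$ needed at infinity.} All the dependence on $N$ is in $\omega$. By Eq.~\eqref{upper}, the parabola contributes $O(e^{-N})$ at each order, so every secular term comes from the circle.

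The integral of the resolvent over the circle is a projector $\Pi$ that commutes with $\calQ$. Its zeroth order $\Pi_0$ projects on $L^2(\Sigma)\otimes|0\rangle$. As usual \cite{Kato}, $\calI=\Pi\,\Pi_0(\Pi_0\Pi\,\Pi_0)^{-1/2}$ maps $L^2(\Sigma)$ isometrically onto the range of $\Pi$. The circle then gives $\calI\,\omega(\calQ_{\rm eff},N)\,\calI^\dagger$, where $\calQ_{\rm eff}=\calI^\dagger\calQ\,\calI$ is self-adjoint and vanishes at zeroth order. We may therefore define the power series
\begin{equation}
\hat\Delta=\tfrac32-\sqrt{\tfrac94-\calQ_{\rm eff}}\,.
\end{equation}
Dropping decaying terms, Eq.~\eqref{asym} yields
\begin{align}
W_{fg}&=\big\langle Tf,\,e^{-\tau\hat\Delta}\,Tg\big\rangle_{L^2(\Sigma)}\,,\nn\\
Tf&=h(\hat\Delta)^{1/2}\,e^{(\tau-N)\hat\Delta/2}\,\calI^\dagger|f\rangle\,,
\end{align}
where $\tau-N$ is a constant.

At zeroth order the hemisphere prepares the state $f(\varphi)\,e^{-\Omega V(\varphi)/2}|0\rangle$, up to normalisation, so that $Tf=\sqrt\rho\,f$. This map is unitary from the product $(\cdot,\cdot)$ to that of $L^2(\Sigma)$. Hence $T$ is invertible as a power series, and has a polar decomposition $T=\mathcal{U}\calZ$, with $\mathcal U$ unitary and $\calZ=(T^\dagger T)^{1/2}$. Setting $\calL=\mathcal{U}^{-1}\hat\Delta\,\mathcal{U}$ gives Eq.~\eqref{main}. Finally $W_{f1}=(f,1)$ for all $N$, which forces $\calZ1=1$ and $\calL1=0$. Probability is thus conserved, and $\rho$ is stationary.\footnote{Self-adjointness is a property of the overdamped generator, in the basis of observables fixed by $\calZ$. It is not a statement about the reduced density matrix of coarse-grained fields, for which detailed balance was found to fail in \cite{GGP}.}\\

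{\bf General covariance.}--- According to Eq.~\eqref{main}, the non-decaying part of $W_{fg}$ has value $(f,\calZ^2g)$ and slope $-(f,\calZ\calL\calZ g)$ at $\tau=0$. This fixes $\calZ$ and $\calL$ uniquely, so they can be read off from any expansion of the correlator.

We use the expansion on $S^4$ in which the zero mode is treated exactly, as is done for canonical fields in \cite{Rajaraman,BM,LMT,BS}. Following \cite{Friedan,HL}, we write $\phi=\exp_\varphi\xi$, now with $\int_{S^4}\xi=0$. The propagator of $\xi$ is $\eps\,G^{IJ}C$, and no infrared divergence occurs. The vertices, the Jacobian and the counterterms are polynomials in the tensors $\nabla^aV$, $a\geq1$, and $\nabla^bR^I{}_{JKL}$, $b\geq 0$, evaluated at $\varphi$. Each order of $W_{fg}$ is then a finite sum of complete contractions of these tensors with derivatives of $f$ and $g$, integrated against $\sqrt G\,e^{-\Omega V}$ and multiplied by functions of $N$.

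Integrating by parts, and taking square roots and inverses of power series, preserves this structure. This completes the proof of \textit{(i)}. In particular no vielbein appears, at any order. Since $\eps$ enters only through $G_{IJ}/\eps$, we also learn that each term of $\calL_k$ contains $2k$ derivatives in total, where the Riemann tensor counts as two.\\

{\bf Next-to-leading order.}--- At $\mu=\mu_*$, the computation of appendix \ref{app-NLO} gives
\begin{align}
W_{fg}=\int\!\sqrt G\,\rho_0\Big[&fg+C\,f_{,I}\,g^{,I}+\tfrac12C^2f_{;IJ}\,g^{;IJ}\nn\\
&-C_2\,\calM^{IJ}f_{,I}\,g_{,J}\Big]\,,
\label{W2}
\end{align}
up to $N$-independent terms of order $\eps^2$, and terms of order $\eps^3$. Here $\rho_0\propto e^{-\Omega V}$ is normalised, and $C_2$ is the convolution of $C$ with itself.

With $z=\cosh^2(N/2)$, Eq.~\eqref{C} gives $C\to-\kappa\tau$. The equation $\Box C_2=-C$ then becomes $(\partial_\tau^2+3\partial_\tau)C_2=-\kappa\tau$, up to decaying terms, so that
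\begin{equation}
C_2\to-\frac{\kappa}{6}\tau^2+\frac{\kappa}{9}\tau+{\rm const}\,.
\end{equation}
The terms independent of $\tau$ in \eqref{W2} show that $\rho/\rho_0$ and $\calZ$ are both $1+O(\eps^2)$. The linear terms give
\begin{equation}
(f,\calL g)=\kappa\int\!\sqrt G\,\rho_0\left(G^{IJ}+\tfrac19\calM^{IJ}\right)f_{,I}\,g_{,J}+O(\eps^3)\,,
\label{Dirichlet}
\end{equation}
which is \textit{(ii)}.

The terms in $\tau^2$ test \textit{(i)} independently of the operator argument. They must add up to $\frac12\tau^2(\calL_1f,\calL_1g)$, with $\calL_1=\kappa A$ and $A=-\nabla^2+\Omega V^{,I}\nabla_I$. This requires
\begin{align}
\int\!\sqrt G\,\rho_0\big[&f_{;IJ}\,g^{;IJ}+\Omega\calM^{IJ}f_{,I}\,g_{,J}\big]\nn\\
&=\int\!\sqrt G\,\rho_0\,(Af)(Ag)\,,
\label{Bochner}
\end{align}
which is the integrated Bochner identity. Indeed, $\Omega\calM_{IJ}=R_{IJ}+\Omega V_{;IJ}$ is the Bakry-\'Emery tensor of the measure $\sqrt G\rho_0$ \cite{BE}. As further checks, for a free field Eq.~\eqref{NLO} gives the exponent $m^2/3+m^4/27$, which is the expansion of $\frac32-(\frac94-m^2)^{1/2}$. For one canonical field it reproduces the coefficient $\alpha_3=1/9$ of $V'V''$ in Eq.~(4.6) of \cite{Mirbabayi}. The two other coefficients there depend on the definition of the field and of its mass.

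The curvature of field space thus does enter the diffusion of light fields, one order beyond Refs.~\cite{PRT1,Kitamoto}. The noise becomes multiplicative, and the ordering of derivatives is an output of the computation. Writing $\partial_N\langle f\rangle=\langle D^{IJ}f_{;IJ}+b^If_{,I}\rangle$, the covariant It\^o drift is $b^I=\nabla_JD^{IJ}-\Omega D^{IJ}V_{,J}$. For $V=0$, the Bianchi identity gives
\begin{equation}
b^I=\frac{H^4}{384\pi^4}\,\nabla^IR\,.
\end{equation}
A covariant It\^o equation with the classical drift misses this term, even if it is supplied with the corrected noise matrix. The term does not depend on $\mu$. A change of scale shifts $G_{IJ}$ by a multiple of $R_{IJ}$, see Eq.~\eqref{hats}, and $G^{JK}\delta\Gamma^I_{JK}$ vanishes for such a shift.\\

{\bf Fokker-Planck versus Kramers-Moyal.}--- Derivative counting alone would allow $\calL_k$ to have order $2k$. To do better we use product spaces, a device familiar from heat kernel expansions \cite{Gilkey}. Let us add a decoupled free field $\theta$, so that the field space is $\Sigma\times S^1$. The correlator of $fe^{iq\theta}$ and $ge^{-iq\theta}$ is proportional to $W_{fg}\,e^{\eps q^2C}$ (see \textit{e.g.} \cite{CS}). By uniqueness, the new generator is $\calL+\eps\kappa q^2$, and $\calL_k$ is unchanged for $k\geq2$.

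Let $r$ be the order of $\calL_k$, and let $\sigma_k(p)$ be its principal symbol, obtained by keeping the terms with $r$ derivatives and replacing $\nabla_I$ by $p_I$. Applying \textit{(i)} to $\Sigma\times S^1$, whose Riemann tensor and potential have no component along $\theta$, we can write
\begin{equation}
\sigma_k(p)=\sum_{j\geq0}(p^2+q^2)^j\,S_j(p)\,,
\end{equation}
where every $p$ in $S_j$ is contracted with some $\nabla^aV$ or $\nabla^bR_{IJKL}$. This is a polynomial identity in $q^2$, and setting $q^2=-p^2$ shows that $\sigma_k=S_0$.

Now $\nabla^aV$ can absorb at most $a$ factors of $p$. By the antisymmetry of the Riemann tensor, $\nabla^bR_{IJKL}$ can absorb at most $b+2$. Since each term has $2k$ derivatives in total,
\begin{equation}
r\leq\sum a+\sum(b+2)=2k-r\,,
\end{equation}
that is $r\leq k$. For odd $k\geq3$, the terms of $\rho\calL$ of order $\eps^k$ with $k$ derivatives then come from $\calL_k$ alone. They change sign under transposition, whereas $\rho\calL$ is real and symmetric, so they vanish. This proves the bound in \textit{(iii)}.

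A second-order self-adjoint operator that annihilates constants has the form $-\rho^{-1}\nabla_I\,\rho\,D^{IJ}\nabla_J$. Through NNLO, the equation proposed in \cite{PRT1} therefore holds exactly for an effective metric and an effective potential,
\begin{equation}
G_{\rm eff}^{IJ}=D^{IJ}/\kappa\,,\quad \sqrt{G_{\rm eff}}\;e^{-\Omega V_{\rm eff}}\propto\sqrt G\,\rho\,.
\end{equation}
This is compatible with the NNLO term $\eta\,V'''\partial_\phi^3$, with constant $\eta$, that appears in the generator of the $\lambda\phi^4$ theory \cite{CGPR}. It is removed by the change of observables $\calL\to e^Y\calL e^{-Y}$, with $Y=-\eta V''\partial_\phi^2/(2\kappa)$, because $[Y,\calL_1]=-\eta V'''\partial_\phi^3$ up to terms with fewer derivatives. Our result shows that such a basis exists for every model.\\

{\bf Relaxation in curved field space.}--- The eigenvalues of $\calL$ are the relaxation rates per $e$-fold, and do not depend on any choice of basis. Suppose first that $\calM_{IJ}\geq m^2G_{IJ}$ with $m^2>0$. Applied to an eigenfunction, Eq.~\eqref{Bochner} gives the classical bound $\Omega m^2$ on the non-zero eigenvalues of $A$ \cite{BE}. By Eq.~\eqref{Dirichlet}, the slowest non-zero rate obeys
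\begin{equation}
\Delta_{\rm min}\geq\frac{m^2}{3H^2}+\frac{m^4}{27H^4}+O(\eps^3)\,.
\end{equation}
Through NLO, the system relaxes at least as fast as a free field of mass $m$, whether this mass comes from the potential or from the curvature.

Consider next the model of \cite{PRT1}, with metric $\dd\phi^2+e^{-2\phi/M}\dd\psi^2$, for a confining potential $V(\phi)$ and a periodic $\psi$. Here $R_{IJ}=-G_{IJ}/M^2$, and the marginal distribution $P(\phi)$ satisfies
\begin{align}
\frac{\partial P}{\partial N}&=\partial_\phi\left[D\left(\partial_\phi+\frac{8\pi^2V'}{3H^4}+\frac1M\right)P\right],\nn\\
D&=\frac{H^2}{8\pi^2}\left(1+\frac{V''}{9H^2}-\frac{H^2}{24\pi^2M^2}\right).
\end{align}
The correspondence found in \cite{PRT1} with one field in the potential $V+3H^4\phi/(8\pi^2M)$ thus survives at NLO, provided all its rates are multiplied by $1-H^2/(24\pi^2M^2)$.

Finally, let $\Sigma$ be a sphere $S^n$ of radius $F$, with $n\geq2$ and $V=0$, and let $\eps_F=H^2/(8\pi^2F^2)$. By symmetry, each $\calL_k$ is a polynomial in the Laplacian. The rate $\Delta_j$ of the harmonics of degree $j$ is then a polynomial in $J=j(j+n-1)$ at each order. By the bound in \textit{(iii)}, it is linear through $\eps_F^3$ and at most quadratic at $\eps_F^4$. Appendix \ref{app-four} gives
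\begin{equation}
\Delta_j=a\,J+(n-1)\,\eps_F^4\ln\!\left(\frac{H}{\Lambda}\right)J^2+O(\eps_F^5)\,.
\label{sphere}
\end{equation}
Here $a=\eps_F+\frac{n-1}{3}\eps_F^2+O(\eps_F^3)$ is independent of $j$, and the scale $\Lambda$, independent of $H$, encodes the four-derivative couplings of the effective theory. The value of $a$ can be checked at large $n$, where the gap equation at $\mu_*$ reads $F^2=n[1/(\Omega m^2)+O(m^2)]$. It gives $m^2=3n\eps_F+O(\eps_F^3)$, hence $\Delta_1=n\eps_F+n^2\eps_F^2/3$, as it should.

The generator of an $O(n+1)$-invariant FP equation is a multiple of the Laplacian, and implies $\Delta_j/\Delta_1=J/n$. Instead,
\begin{equation}
\frac{\Delta_j}{\Delta_1}=\frac Jn\left[1+(n-1)(J-n)\,\eps_F^3\ln\frac H\Lambda+O(\eps_F^4)\right].
\end{equation}
No change of observables affects this ratio, and a choice of $\Lambda$ can cancel the correction for one value of $H$ only. This completes the proof of \textit{(iii)}.\\

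{\bf Conclusions.}--- We have identified the stochastic generator of light fields with a function of the de Sitter Casimir, restricted to a part of its spectrum that is isolated by a gap. This defines it to all orders and for any field space, with no window function, noise frame or discretisation. The absence of stochastic anomalies, assumed in \cite{PRT1} and known at leading order \cite{Kitamoto,PRT2}, follows at every order. The first correction is governed by the tensor $V_{;IJ}+3H^4R_{IJ}/(8\pi^2)$. The FP description remains exact for one further order, and then fails in general.

These results are perturbative. They concern two-point functions of arbitrary functions of test fields, in the invariant state of exact de Sitter space. We have not addressed the convergence of the series or correlators at several times, and at NNLO we have determined the form of the equation but not its coefficients. Including gravitational backreaction is the most interesting open problem, as the exact de Sitter symmetry on which the argument relies is then lost.

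\appendix

\section{The two-point function at next-to-leading order}
\label{app-NLO}

We work on $S^D$, with $D=d+1=4-2\delta$, volume $\Omega$ and $\kappa=1/(d\,\Omega)$. All quantities are bare until the last step. The constraint $\int\xi=0$ states that $\varphi$ extremises the average of $\frac12{\rm dist}^2(\varphi,\phi(x))$. Its Faddeev-Popov matrix is the Hessian of this average,
\begin{equation}
G_{IJ}-\frac{1}{3\Omega}\int R_{IKJL}\,\xi^K\xi^L+O(\xi^3)\,.
\end{equation}
Ultralocal Jacobians are trivial in dimensional regularisation, and the metric in normal coordinates is $G_{IJ}-\frac13R_{IKJL}\xi^K\xi^L+O(\xi^3)$. The term $V_{,I}\int\xi^I$ vanishes. Including the determinant, the action is $\Omega V(\varphi)+\frac12\int(\partial\xi)^2+S_1+O(\eps^{3/2})$, with
\begin{align}
S_1=\int\Big[&\Big(\frac12V_{;IJ}+\frac{R_{IJ}}{3\Omega}\Big)\xi^I\xi^J\nn\\
&-\frac16R_{IKJL}\,\xi^K\xi^L\,\partial\xi^I\!\cdot\partial\xi^J\Big]\,.
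\end{align}
At coincident points $\langle\xi^I\xi^J\rangle=C_0G^{IJ}$, $\langle\xi^I\partial\xi^J\rangle=0$ and $\langle\partial\xi^I\!\cdot\partial\xi^J\rangle=-G^{IJ}/\Omega$. The last relation follows from $-\Box C=\delta(x,y)-1/\Omega$, since the delta function vanishes at coincident points. Wick ordering then gives
\begin{align}
S_1={}&\frac{C_0}{2}\left(\Omega\nabla^2V+R\right)\nn\\
&+\int:\!\Big[\frac12\calM_{IJ}\,\xi^I\xi^J-\frac{C_0}{6}R_{IJ}\,\partial\xi^I\!\cdot\partial\xi^J\Big]\!:\,,
\label{S1}
\end{align}
with $\calM_{IJ}=V_{;IJ}+R_{IJ}/\Omega$. We have omitted the ordered quartic vertex, which first contributes to $W_{fg}$ at order $\eps^3$.

For the operators, we use $G^{JK}f_{;(IJK)}=(\nabla^2f)_{,I}+\frac23R_{IJ}f^{,J}$ in the covariant Taylor expansion:
\begin{align}
f(\phi)={}&\hat f+\Big(\hat f_{,I}+\frac{C_0}{3}R_{IJ}f^{,J}\Big)\xi^I\nn\\
&+\frac12f_{;IJ}:\!\xi^I\xi^J\!:+\ldots\,,
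\label{fexp}
\end{align}
where $\hat f=f+\frac12C_0\nabla^2f$.

A term that depends on the separation takes at least one $\xi$ from each operator, which costs one power of $\eps$. Through order $\eps^2$, we therefore need the exchange of two free lines, which gives $\frac12C^2f_{;IJ}g^{;IJ}$, and the exchange of one corrected line. By Eq.~\eqref{S1}, the latter has the propagator
\begin{equation}
\Big(G^{IJ}+\frac{C_0}{3}R^{IJ}\Big)C-\calM^{IJ}C_2\,.
\end{equation}
The two vertices \eqref{fexp} add $\frac23C_0R^{IJ}C$ to it. The coefficient of $C$ is thus the inverse of the metric $\hat G_{IJ}$, where
\begin{equation}
\hat G_{IJ}=G_{IJ}-C_0R_{IJ}\,,\quad \hat V=V+\frac{C_0}{2}\nabla^2V\,.
\label{hats}
\end{equation}
The first line of \eqref{S1} turns the measure $\sqrt G\,e^{-\Omega V}$ into $\sqrt{\hat G}\,e^{-\Omega\hat V}$. We obtain Eq.~\eqref{W2}, with hats on $f$, $g$, $G_{IJ}$ and $V$.

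It remains to compute $C_0$. The coincident propagator of a field with $m^2=\Delta(d-\Delta)$ is \cite{CR}
\begin{equation}
\frac{\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\,\frac{\Gamma(\Delta)\,\Gamma(d-\Delta)}{\Gamma(\frac D2-\Delta)\,\Gamma(1-\frac D2+\Delta)}\,.
\end{equation}
We subtract the zero mode $1/(\Omega m^2)$, let $\Delta\to0$, and use $\kappa=\Gamma(d)/[(4\pi)^{D/2}\Gamma(D/2)]$. In terms of the digamma function $\psi$, and restoring $H$ and $\mu$ in the second line,
\begin{align}
C_0&=\kappa\left[\psi(1)-\psi(D)-\pi\cot\frac{\pi D}{2}\right]\nn\\
&=\frac{H^2}{8\pi^2}\left[\frac{1}{\bar\delta}+\ln\frac{\mu^2}{H^2}+2\gamma_{\rm E}-\frac{23}{6}\right]+O(\delta)\,,
\end{align}
where $1/\bar\delta=1/\delta+\ln4\pi-\gamma_{\rm E}$. The counterterms of $G_{IJ}$, $V$, $f$ and $g$ remove $1/\bar\delta$. In terms of renormalised quantities, Eq.~\eqref{hats} then holds with $C_0=H^2\ln(\mu^2/\mu_*^2)/(8\pi^2)$. This gives the result at any scale, and the hats can be dropped at $\mu=\mu_*$.

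\section{The four-derivative term for a spherical field space}
\label{app-four}

We determine the logarithm in Eq.~\eqref{sphere} from the independence of $\Delta_j$ on $\mu$. One-loop divergences require four-derivative operators in the action. For a configuration along a great circle, with angle $\theta$, they reduce to $c\int[(\partial\theta)^2]^2$, up to terms removable by field redefinitions. In this background the $n-1$ transverse fields have the squared mass $m^2=-(\partial\theta)^2$, and each contributes $m^4\ln(m^2/\mu^2)/(64\pi^2)$ to the Euclidean effective Lagrangian. Hence
\begin{equation}
\mu\frac{\dd c}{\dd\mu}=\frac{n-1}{32\pi^2}\,,
\label{running}
\end{equation}
in agreement with \cite{GL} for $n=3$.

Derivative interactions are known to generate non-Gaussian noise \cite{CGP}, and we need the precise coefficient. The term $cJ^2$ of order $F^{-8}$ in $\Delta_j$ involves one $c$ vertex and four propagators, which leaves no room for a factor of the curvature. We can thus compute it for a single angle with action $\frac12F^2\int(\partial\theta)^2$. The operators $e^{ij\theta(x)}e^{-ij\theta(y)}$ shift $\theta$ by $ij(C_x-C_y)/F^2$, where $C_x=C(x,\cdot)$. At first order in $c$, the term in $j^4$ of $\ln W$ is
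\begin{equation}
-\frac{c\,j^4}{F^8}\,I\,,\quad I=\int(\alpha_x+\alpha_y-2\beta)^2\,,
\end{equation}
with $\alpha_x=(\partial C_x)^2$ and $\beta=\partial C_x\cdot\partial C_y$. Up to a constant,
\begin{equation}
I=2\int\alpha_x\alpha_y-8\int\alpha_x\beta+4\int\beta^2\,.
\label{I}
\end{equation}

We write $\simeq$ for equality up to constants and terms that decay at large $z$, and keep $D$ generic. An invariant function $X(z)$ has coefficients $\tilde X_L$ on the spherical harmonics with eigenvalue $\lambda_L=L(L+d)$. Convolution multiplies these coefficients, and $\tilde C_L=1/\lambda_L$. We use the Watson-Sommerfeld correspondence \cite{MM}, by which terms $z^{-\sigma}$ at large $z$ arise from poles of the continued coefficients at $L=-\sigma$. In particular, $X\simeq\nu C$ if and only if the singular part of $\tilde X_L$ in ${\rm Re}\,L\geq0$ is that of $\nu/\lambda_L$.

At large $z$, $C'(z)\to-\kappa/z$, so that $\alpha=z(1-z)C'^2\to-\kappa^2$. Thus $\tilde\alpha_L$ is regular, and
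\begin{equation}
\int\alpha_x\alpha_y\simeq0\,.
\end{equation}
Next, define $v(z)$ by $v'=\alpha C'$, so that $v\simeq-\kappa^2C$. An integration by parts gives
\begin{equation}
\int\alpha_x\beta=\int\partial v_x\cdot\partial C_y\simeq v\simeq-\kappa^2C\,.
\end{equation}
Lastly, define $t(z)$ by $t''=C'^2$, with no linear growth, so that $t\simeq\kappa C$. As $\nabla_\mu\nabla_\nu z\propto g_{\mu\nu}$, the tensors $\partial_\mu C_x\partial_\nu C_x$ and $\nabla_\mu\nabla_\nu t_x$ have the same traceless part. The traces contribute $\int\alpha_x\alpha_y/D\simeq0$ to $\int\beta^2$. By the Bochner identity on $S^D$, the traceless parts contribute a function with coefficients
\begin{equation}
\left(\lambda_L^2-d\,\lambda_L-\frac{\lambda_L^2}{D}\right)\tilde t_L^{\,2}=-\frac{d\,\kappa^2}{\lambda_L}+{\rm regular}\,.
\end{equation}
Hence $\int\beta^2\simeq-d\,\kappa^2C$, and Eq.~\eqref{I} becomes
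\begin{equation}
I\simeq(8-4d)\,\kappa^2C\simeq4(d-2)\,\kappa^3\tau\,.
\end{equation}
For $d=3$, the exponent is shifted by $4c\,\kappa^3j^4/F^8=32\pi^2c\,\eps_F^4\,j^4$.

The coefficient of $\eps_F^4J^2$ in $\Delta_j$ is therefore $32\pi^2c(\mu)+B(H/\mu)$, where $B$ comes from the loops of the two-derivative action. There is no $J^2$ term at lower order, so the running of $F$ does not affect this coefficient, which must be independent of $\mu$ by itself. Eq.~\eqref{running} then gives $B=(n-1)\ln(H/\mu)+{\rm const}$. Absorbing $c(\mu)$ and the constant in the scale $\Lambda$ yields Eq.~\eqref{sphere}.

\begin{thebibliography}{99}

\bibitem{Starobinsky} A.~A.~Starobinsky, Lect. Notes Phys. {\bf 246}, 107 (1986).
\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, Phys. Rev. D {\bf 50}, 6357 (1994).
\bibitem{PRT1} L.~Pinol, S.~Renaux-Petel and Y.~Tada, \textit{Inflationary stochastic anomalies}, arXiv:1806.10126.
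\bibitem{Kitamoto} H.~Kitamoto, \textit{Infrared resummation for derivative interactions in de Sitter space}, arXiv:1811.01830.
\bibitem{MTW} S.~P.~Miao, N.~C.~Tsamis and R.~P.~Woodard, arXiv:2110.08715.
\bibitem{PRT2} L.~Pinol, S.~Renaux-Petel and Y.~Tada, JCAP {\bf 04}, 048 (2021), arXiv:2008.07497.
\bibitem{GS} V.~Gorbenko and L.~Senatore, arXiv:1911.00022.
\bibitem{Mirbabayi} M.~Mirbabayi, \textit{Markovian dynamics in de Sitter}, arXiv:2010.06604.
\bibitem{CG} T.~Cohen and D.~Green, arXiv:2007.03693.
\bibitem{CGPR} T.~Cohen, D.~Green, A.~Premkumar and A.~Ridgway, JHEP {\bf 09}, 159 (2021), arXiv:2106.09728.
\bibitem{BHS} M.~Beneke, P.~Hager and A.~F.~Sanfilippo, arXiv:2604.14283.
\bibitem{CC} S.~C\'espedes and T.~Colas, arXiv:2605.11096.
\bibitem{Li} Y.-Z.~Li, arXiv:2605.21929.
\bibitem{BrosMoschella} J.~Bros and U.~Moschella, Rev. Math. Phys. {\bf 8}, 327 (1996).
\bibitem{Loparco} M.~Loparco, J.~Penedones, K.~Salehi Vaziri and Z.~Sun, arXiv:2306.00090.
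\bibitem{Helgason} S.~Helgason, \textit{Groups and Geometric Analysis} (Academic Press, 1984), Ch.~IV.
\bibitem{KG} K.~Kirsten and J.~Garriga, Phys. Rev. D {\bf 48}, 567 (1993).
\bibitem{Kato} T.~Kato, \textit{Perturbation Theory for Linear Operators} (Springer, 1966).
\bibitem{GGP} D.~Green, K.~Gupta and A.~Premkumar, arXiv:2608.06319.
\bibitem{Rajaraman} A.~Rajaraman, arXiv:1008.1271.
\bibitem{BM} M.~Beneke and P.~Moch, arXiv:1212.3058.
\bibitem{LMT} D.~L\'opez Nacir, F.~D.~Mazzitelli and L.~G.~Trombetta, JHEP {\bf 09}, 117 (2016), arXiv:1606.03481.
\bibitem{BS} M.~Beneke and A.~F.~Sanfilippo, arXiv:2610.17215.
\bibitem{Friedan} D.~Friedan, Annals Phys. {\bf 163}, 318 (1985).
\bibitem{HL} P.~Hasenfratz and H.~Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{BE} D.~Bakry and M.~\'Emery, Lect. Notes Math. {\bf 1123}, 177 (1985).
\bibitem{Gilkey} P.~B.~Gilkey, \textit{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem} (CRC Press, 1995).
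\bibitem{CS} P.~Chakraborty and J.~Stout, arXiv:2311.09219.
\bibitem{CR} P.~Candelas and D.~J.~Raine, Phys. Rev. D {\bf 12}, 965 (1975).
\bibitem{GL} J.~Gasser and H.~Leutwyler, Annals Phys. {\bf 158}, 142 (1984).
\bibitem{CGP} T.~Cohen, D.~Green and A.~Premkumar, arXiv:2111.09332.
\bibitem{MM} D.~Marolf and I.~A.~Morrison, Phys. Rev. D {\bf 82}, 105032 (2010), arXiv:1006.0035.

\end{thebibliography}

\end{document}
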